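\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\integers{{\mathbb Z}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\inte{\operatorname{int}}
\def\cale{{\mathcal E}}
\def\call{{\mathcal L}}
\def\done{\hfill$\square$}

\begin{document}

\title[Nonnegative scalar curvature on products with the plane]
{Obstructions at Infinity to Nonnegative Scalar Curvature on Products with the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether $Y\times\reals^2$ carries a complete metric of nonnegative scalar curvature for every closed manifold $Y$, and in particular for negatively curved $Y$. We prove in every dimension that it never does when $Y$ has positive simplicial volume, even if the curvature condition is imposed only outside a compact set. Using minimal graphs supplied by the Borsuk--Ulam theorem, we convert the end into closed manifolds which violate the integral scalar curvature bound for simplicial volume. The method also applies to products of two cusped hyperbolic manifolds.
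\end{abstract}

\maketitle

\bigskip\noindent
I. Introduction

\bigskip
Let $Y$ be a closed manifold of nonpositive sectional curvature. By the work of Gromov and Lawson \cite{GL83}, the product $Y\times\reals$ has no complete metric of positive scalar curvature. On the other hand $Y\times\reals^3$ has one whose scalar curvature is uniformly positive. The plane is the borderline case. Uniformly positive scalar curvature is still impossible on $Y\times\reals^2$ (see \cite{GL83}, \cite{HPS}, \cite{GrMetric}), but the product of a flat torus with a paraboloid has positive scalar curvature. Gromov \cite{GrMetric} therefore asked whether all products $Y\times\reals^2$, and more generally all plane bundles, admit complete metrics of nonnegative scalar curvature. He singled out the case in which $Y$ is negatively curved.

An obstruction must distinguish a hyperbolic manifold from a torus, which enlargeability does not do. The analogous problem in dimension three concerns open handlebodies of genus at least two. These were excluded under additional geometric hypotheses by Chodosh, Lai and Xu \cite{CLX}, by Lott \cite{Lott} and by Yan and Zhu \cite{YanZhu}, and in general by You and Zhang \cite{YouZhang}. Their arguments use the Gauss--Bonnet theorem on surfaces near infinity. In higher dimensions Lott \cite{Lott} constructs ends of positive scalar curvature over certain circle bundles, and leaves undecided the cross-sections of type $\reals\times H^2$, among others.

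A substitute for the Gauss--Bonnet theorem has recently become available. Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ} proved that a closed manifold with nonnegative scalar curvature and spin universal cover has zero simplicial volume. A preprint of OpenAI \cite{OpenAI} bounds the simplicial volume of any closed oriented manifold by an integral of the negative part of its scalar curvature. This bound says nothing about the cross-section $Y\times S^1$ of our end, whose simplicial volume is zero. The circle may collapse at infinity, and the volume collapses with it. One would like to remove the circle by passing to a minimal hypersurface. But minimizers on an exhaustion have no a priori local mass bound, since more and more of their sheets may cross a fixed compact set.

We shall prove that $Y\times\reals^2$ has no complete metric whose scalar curvature is nonnegative outside a compact set, whenever $Y$ has dimension $m\ge2$ and positive simplicial volume (Theorem 1). Gromov's question thus has a negative answer for every negatively curved $Y$. There is no spin hypothesis, no upper bound on the dimension and no assumption on the geometry at infinity. The same holds for ends with cross-section $Y\times T^k$ when $m^2\ge m+k+1$ (Theorem 2). We do not treat larger $k$, nor plane bundles whose Euler class has infinite order. The reader should be warned that the opposite statement, that every $Y\times\reals^2$ has a complete metric of positive scalar curvature, is sometimes attributed to \cite[Section 7]{RS}. It is incompatible with Theorem 1; see also the remark in Section IV.

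The proof has three steps. First we find a complete minimal graph in the cohomology class of the circle. Its induced metric keeps the circle from collapsing and has nonnegative weighted scalar curvature. The existence of this graph is the main new point. If it failed, the degenerating solutions would form antipodally symmetric spheres of arbitrarily large dimension, contrary to the Borsuk--Ulam theorem. Next we rescale and pass to a cyclic cover, in which a band far out in the end has very small volume. Finally we cut along a hypersurface near infinity and double, and then cut and double again. The result is a closed manifold which maps with a fixed nonzero degree to the product of $Y$ with a surface of genus two. Its negative weighted scalar curvature is confined to copies of the band, and this contradicts \cite{OpenAI}.

The curvature identity for graphs goes back to Schoen and Yau \cite{SY}, and we use it in the weighted form found in \cite[Section 3]{OpenAI}. The doubling of mean convex domains is due to Gromov and Lawson \cite{GL80}. Both $\mu$-bubbles and the smoothing of singular mean convex boundaries by equidistant hypersurfaces are due to Gromov \cite{GrFour}, \cite{GrPS}. Chen \cite{Chen} combines one-sided minimizing $\mu$-bubbles with the conformal Robin problem, in a manner close to our Section III.

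\bigskip\bigskip\noindent
II. Stretching and Rescaling an End

\bigskip
All manifolds are oriented. A {\it domain} is a compact submanifold of codimension zero with smooth boundary. Its mean curvature $H$ is the divergence of the outward unit normal $\nu$. Scalar curvature is denoted by $R$. For a smooth function $w$, called a weight, we put
$$R_w=R-2\Delta w-|dw|^2,\qquad H_w=H+\partial_\nu w,\qquad \dv_w Z=\dv Z+dw(Z),$$
and $\Delta_w=\dv_w\nabla$. Then
\begin{equation}\label{change}
R_{w+v}=R_w-2\Delta_wv-|dv|^2 .
\end{equation}
We fix a smooth function $\kappa$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, increases strictly in between, and satisfies $\kappa'\le2$ and $\kappa(1/2)=1/2$.

\medskip\noindent
{\bf Definition:} Let $(X,g)$ be a connected open Riemannian manifold with a weight $w$ and a closed $1$-form $\alpha$. Write $A(\xi)=\sqrt{1+|\xi|^2}$. For $|t|\le1$, a {\it $t$-solution} is a smooth function $u$ on an open subset of $X$ such that
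$$\dv_w\bigl(\xi^\sharp/A(\xi)\bigr)=0,\qquad \xi=t\alpha+du .$$

The graph of such a function is a weighted minimal hypersurface of $X\times\reals$ for the metric $g+(dy+t\alpha)^2$, which is locally a product. We use the following standard facts, in which integrals carry the factor $e^w$.

\smallskip
(a) The subgraph of a $t$-solution locally minimizes weighted perimeter. For fixed $t$, any sequence of these subgraphs has a subsequence converging in $L^1_{loc}$ to a locally minimizing set, and the boundaries converge locally in the Hausdorff sense.

(b) Let $C\subset\inte C'$ be domains. For $t$-solutions on $C'$, a bound on either $\sup_{C'}|u|$ or $\int_{C'}|du|$ gives bounds on $du$ and all its derivatives on $C$, uniformly in $t$.

(c) If $D$ is a connected domain and $f\in C^0(\partial D)$, the convex functional
$$\cale_{t,f}(u)=\int_DA(t\alpha+du)+\int_{\partial D}|u-f|$$
is lower semicontinuous in $L^1$ and has a minimizer in $BV(D)$. The minimizer is a $t$-solution on $\inte D$, and any two differ by a constant. A $t$-solution defined near $D$ is a minimizer for its own boundary values.

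(d) If two locally minimizing sets are nested and their boundaries have a common point, then the boundaries agree near that point.

\smallskip\noindent
Weighted perimeter is ordinary perimeter for a conformal metric, so (d) is the maximum principle of Simon \cite{Simon}. For (a), (b) and (c) see \cite[Chapters 9, 14 and 16]{Giusti}. The arguments there apply on a manifold with the interior gradient estimate of \cite{Spruck}, which we use on $X\times S^1$ with the metric $g+e^{2w}d\vartheta^2$ in order to account for the weight.

Fix connected domains $C_0\subset C_1\subset\cdots\subset C\subset C_*$, each in the interior of those following it, and a point $x_0\in\inte C_0$. Put $|u|_j=\sup_{C_j}|du|$. The letter $D$ will denote a connected domain with $C_*\subset\inte D$. Let $S_D(t,f)$ be a minimizer in (c) minus its value at $x_0$. Then $S_D(-t,-f)=-S_D(t,f)$. Moreover $S_D$ is continuous with values in $C^\infty(\inte D)$, by compactness in $BV$, semicontinuity, uniqueness and (b).

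\medskip\noindent
{\bf Lemma 1:} Given $D$, $j$ and $M$, there is an $M'$ such that, for all $t,t'\in[-1,1]$ and all $f$, the inequality $|S_D(t,f)|_j\ge M'$ implies $|S_D(t',f)|_{j+1}\ge M$.

\smallskip\noindent
{\it Proof:} Let $u$ and $u'$ minimize $\cale_{t,f}$ and $\cale_{t',f}$. These functionals differ by at most $2\int_D|\alpha|$, so $\cale_{t',f}(u)-\cale_{t',f}(u')\le4\int_D|\alpha|$. Put $\xi=t'\alpha+du$, $\xi'=t'\alpha+du'$ and $Z=\xi'/A(\xi')$. The derivative of $\cale_{t',f}$ at $u'$ in the direction $u-u'$ is nonnegative, and the part of the functional outside $C_{j+1}$ is convex. Hence
$$\int_{C_{j+1}}\bigl(A(\xi)-A(\xi')-\langle Z,\xi-\xi'\rangle\bigr)\le4\int_D|\alpha| .$$
The integrand is at least $(1-|Z|)|\xi|-1$. If $|u'|_{j+1}<M$, then $1-|Z|$ has a positive lower bound on $C_{j+1}$ independent of $t,t'$ and $f$. This bounds $\int_{C_{j+1}}|du|$, and (b) then bounds $|u|_j$. \done

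\medskip\noindent
{\bf Lemma 2:} There is an integer $N$ with the following property. For every $D$ and every continuous odd map $F:S^N\to C^0(\partial D)$, some $z\in S^N$ satisfies $\sup_C|dS_D(0,F(z))|<N$.

\smallskip\noindent
{\it Proof:} Let $\eta_1,\eta_2,\ldots$ be dense in $L^1(C_*)$. By the Borsuk--Ulam theorem there is a $z$ for which $u=S_D(0,F(z))$ satisfies $\int_{C_*}\eta_i\arctan u=0$ for all $i\le N$. If the lemma were false, we would have such solutions $u_N$ for every $N$, with $\sup_C|du_N|\ge N$. By (a), a subsequence of their subgraphs converges over $\inte C_*$ to the subgraph of a function $u_\infty$ with values in $[-\infty,\infty]$. Then $\arctan u_N\to\arctan u_\infty$ in $L^1$, so $u_\infty=0$. Choose a connected domain $C'\subset\inte C_*$ with $C\subset\inte C'$. By Hausdorff convergence, $u_N$ eventually omits the values $\pm1$ on $C'$. Since $u_N(x_0)=0$, we get $|u_N|<1$ on $C'$, which contradicts (b). \done

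\medskip\noindent
{\bf Proposition 1:} There is a $1$-solution on an open set $U\supset\inte C_0$ whose graph is closed in $X\times\reals$.

\smallskip\noindent
{\it Proof:} We claim that, for some $M$, the interior of every $D$ carries a $1$-solution with $|u|_0<M$. Suppose not. Then for each $M$ there is a $D_M$ on whose interior all $1$-solutions, and hence all $(-1)$-solutions, have $|u|_0\ge M$. We prove the following by induction on $j$.

\smallskip
$(P_j)$ For all $D$ and $M$ there is a continuous odd map $F:S^{j-1}\to C^0(\partial D)$ with $|S_D(0,F(z))|_{2j}\ge M$ for every $z$.

\smallskip\noindent
The statement $(P_0)$ is vacuous. Assume $(P_j)$ and let $D$ and $M$ be given. Let $M'$ be the constant of Lemma 1 for $(D,2j+1,M)$. Choose $D'$ containing $D\cup D_{M'}$ in its interior, and let $M''$ be the constant of Lemma 1 for $(D',2j,M')$. Take $F$ from $(P_j)$ for $D'$ and $M''$, and extend it radially to an odd map on the unit ball $B^j$. On the $j$-sphere $\partial([-1,1]\times B^j)$ consider the continuous odd family
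$$u_{t,z}=S_{D'}(t,F(z)).$$
Every member has $|u_{t,z}|_{2j+1}\ge M'$. For $t=\pm1$ this follows from the choice of $D'$, and for $|z|=1$ from Lemma 1. Let $F'(t,z)$ be the restriction of $u_{t,z}$ to $\partial D$. By (c) we have $S_D(t,F'(t,z))=u_{t,z}$ on $\inte D$. A second application of Lemma 1 gives $|S_D(0,F'(t,z))|_{2j+2}\ge M$, which is $(P_{j+1})$. But $(P_{N+1})$ contradicts Lemma 2, and the claim follows.

Now take $1$-solutions $u_i$ on an exhaustion of $X$, with $u_i(x_0)=0$ and $|u_i|_0<M$. We may assume that their subgraphs converge to a locally minimizing set $E$. Over $\inte C_0$ the boundary $\partial E$ is a single smooth graph. Let $G$ be the component of $\partial E$ containing it. For $s\ne0$, the set $E$ and its vertical translate $E+s$ are nested. If $G+s$ met $\partial E$, it would lie in $\partial E$ by (d), and there would be two sheets over $\inte C_0$. So for $(x,y)\in G$ the points $(x,y\pm1)$ are not in $\partial E$. By (a), there is a ball about $x$ on which $|u_i-y|<1$ for all large $i$. By (b), the $u_i$ converge smoothly near $x$. Thus the closed set $G$ is the graph of a $1$-solution on an open set. \done

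\medskip\noindent
{\bf Definition:} An {\it end} is a connected noncompact Riemannian manifold which has nonempty compact boundary and is complete as a metric space.

\medskip\noindent
{\bf Lemma 3:} Let $W_0$ be an end with $R\ge0$, and let $a_1,\ldots,a_k\in H^1(W_0;\integers)$, where $k\ge1$. There is a submanifold $W\subset W_0$ of codimension zero, with boundary parallel to $\partial W_0$, and a metric $g$ making $W$ an end, such that $R_w\ge|dw|^2/k$ for some weight $w$ and each $a_i|_W$ is represented by a smooth map $\theta_i:W\to\reals/\integers$ with $|d\theta_i|\le1$.

\smallskip\noindent
{\it Proof:} Suppose that $j$ classes have been treated, starting from $w=0$ when $j=0$. Remove an open collar from the current end to obtain $W'$. Apply Proposition 1 to the interior of the current end, with $\alpha$ representing $a_{j+1}$ and with $\inte C_0$ containing a connected neighborhood of $\partial W'$ in $W'$. Let $\widehat W$ be the component of $U\cap W'$ containing $\partial W'$. Give it the metric $\hat g=g+\xi^2$ of the graph, where $\xi=\alpha+du$. It is an end because the graph is closed. We have $\hat g\ge g$ and $|\xi|_{\hat g}\le1$, and we define $\theta_{j+1}$ by integrating $\xi$.

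Let $\mathrm{II}$ be the second fundamental form of the graph, and put $J=1/A(\xi)$ and $P=|\mathrm{II}|^2+(\mathrm{Ric}-\nabla^2w)(\nu,\nu)$. Since $H_w=0$, the Gauss equation gives $\hat R_w=R_w-2P+|\mathrm{II}|^2$. Vertical translation gives the Jacobi equation $\hat\Delta_wJ=-PJ$. For $\hat w=w+\log J$, formula (\ref{change}) therefore yields
$$\hat R_{\hat w}=R_w+|\mathrm{II}|^2+|d\log J|^2_{\hat g}\ge\frac{|d\hat w|^2_{\hat g}}{j+1},$$
by the inductive hypothesis and the Cauchy--Schwarz inequality. \done

\medskip
For the rest of this section $(W,g,w)$ is as in Lemma 3. We write $n=\dim W=m+k+1$ and assume that $m^2\ge n$, so that $m\ge2$. Choose a smooth proper function $r\ge1$ on $W$ with $|dr|\le1$. We have no control of the volume growth of $W$, so we replace $1/r$ by a smaller function which is automatically integrable to the power $m+1$.

\medskip\noindent
{\bf Lemma 4:} There is a weight $z$ such that $\lambda=(e^{-z/(m-1)}+r)^{-1}$ satisfies
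$$R_z\ge\frac{|dz|^2}{k+1}-2\lambda^2,\qquad \int_W\lambda^{m+1}\,dV_g<\infty .$$

\smallskip\noindent
{\it Proof:} For $\varphi>0$ put $\lambda(\varphi)=((e^w\varphi)^{-1/(m-1)}+r)^{-1}$, and put $\lambda(0)=0$. The function $\lambda(\varphi)^2\varphi$ is increasing and of class $C^1$ in $\varphi\ge0$. Exhaust $W$ by domains $W_i$ which are neighborhoods of $\partial W$. Using the constants $0$ and $1$ as sub- and supersolution, solve $\Delta_w\varphi_i=\lambda(\varphi_i)^2\varphi_i$ on $W_i$, with value $1$ on $\partial W$ and $0$ on the rest of $\partial W_i$. By the maximum principle the $\varphi_i$ increase to a smooth positive solution $\varphi$, and
$$\int_{W_i}\lambda(\varphi_i)^2\varphi_i\,e^w\le\int_{\partial W}e^w\partial_\nu\varphi_i\le\int_{\partial W}e^w\partial_\nu\varphi_1 .$$
Let $z=w+\log\varphi$. Then $\int\lambda^2e^z<\infty$ and $\lambda^{m-1}\le e^z$, which gives the second assertion. By (\ref{change}) we have $R_z=R_w+|d\log\varphi|^2-2\lambda^2$, which gives the first. \done

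\medskip
Choose a smooth $\Phi$ with $0\le\Phi'\le1$, such that $\Phi(\tau)=0$ for $\tau\le1$ and $\Phi(\tau)=\tau-2$ for $\tau\ge3$. Let $\beta=m/n$. For a positive integer $\ell$ define
$$\tau=\log(\ell\lambda),\qquad \phi=\beta\Phi(\tau),\qquad \Lambda=e^{\tau-\phi},$$
$$g_\ell=\ell^{-2}e^{2\phi}g,\qquad \chi=z-(n-1)\phi,\qquad B_\ell=\{|\tau|\le3\}.$$

\medskip\noindent
{\bf Lemma 5:} There are constants $\eps_0,c_0>0$, independent of $\ell$, such that in the metric $g_\ell$
\begin{enumerate}
\item[(i)] $R_\chi\ge\bigl((1-\beta)^2\Phi'(\tau)^2+\eps_0\bigr)|d\tau|^2-c_0\Lambda^2$;
\item[(ii)] $H_\chi\ge-c_0\Lambda$ on $\partial W$;
\item[(iii)] $\ell^k\vol(B_\ell)\to0$ as $\ell\to\infty$.
\end{enumerate}

\smallskip\noindent
{\it Proof:} In this proof norms are taken in $g$, and $c$ denotes constants depending only on $n$. The formulas for a conformal change give
$$\ell^{-2}e^{2\phi}R_\chi(g_\ell)=R_z(g)+2\langle dz,d\phi\rangle-(n-1)|d\phi|^2 .$$
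Put $\zeta=dz/(m-1)$. Then $d\tau=\vartheta\zeta-\lambda\,dr$, where $\vartheta=\lambda e^{-z/(m-1)}\in(0,1)$. With $\sigma=\Phi'(\tau)\vartheta\in[0,1]$, Lemma 4 bounds the right side from below by
$$\Bigl(\frac{(m-1)^2}{k+1}+2(m-1)\beta\sigma-(n-1)\beta^2\sigma^2\Bigr)|\zeta|^2-c\lambda|\zeta|-c\lambda^2 .$$
Our assumption on the dimensions says that
$$2(m-1)\beta-(n-1)\beta^2-(1-\beta)^2=m^2/n-1\ge0 .$$
Hence the two terms involving $\sigma$ sum to at least $(1-\beta)^2\sigma^2$. Now $\Phi'|d\tau|\le\sigma|\zeta|+\lambda$ and $|d\tau|\le|\zeta|+\lambda$. Using half of the first term to absorb the multiples of $\lambda|\zeta|$, we obtain the lower bound $((1-\beta)^2\Phi'^2+\eps_0)|d\tau|^2-c\lambda^2$. Multiplication by $\ell^2e^{-2\phi}$ gives (i).

For (ii) we have $H_\chi(g_\ell)=\ell e^{-\phi}H_z(g)=\Lambda H_z(g)/\lambda$, and $\partial W$ is compact. On $B_\ell$ the function $\phi$ is bounded and $\lambda$ is comparable to $1/\ell$. Since $n-k=m+1$, the quantity in (iii) is at most $c\int_{B_\ell}\lambda^{m+1}dV_g$. This tends to zero because $B_\ell$ leaves every compact set. \done

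\bigskip\bigskip\noindent
III. Cutting and Doubling

\bigskip
We wish to cut a manifold along a $\mu$-bubble and double it. In high dimensions the bubble may be singular, so we first replace it by a smooth hypersurface together with a vector field which records its minimizing property. In this section $X$ is a compact Riemannian manifold of dimension $n\ge3$, possibly with boundary, and $\chi$ is any weight.

\medskip\noindent
{\bf Lemma 6:} Let $h\ge0$ be smooth, with $H_\chi+h>0$ on $\partial X$. Let $L\subset\inte X$ be a nonempty compact set near which $h$ vanishes, and let $\eps>0$. There are a domain $\Omega\subset\inte X$ with $L\subset\inte\Omega$ and a smooth vector field $V$ on $\Omega$ such that
$$H_\chi+\langle V,\nu\rangle\ge0\ \hbox{ on }\partial\Omega,\qquad -2\dv_\chi V-|V|^2\ge h^2-2|dh|-\eps\ \hbox{ on }\Omega .$$

\smallskip\noindent
{\it Proof:} All integrals and perimeters carry the factor $e^\chi$. Put $b=1+\max h$.

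\smallskip
{\it Step 1: the bubble.} Let $O$ be the interior of $\{h=0\}\cap\inte X$, and choose a domain $L'\subset O$ with $L\subset\inte L'$. Fix $0<\eta<\eps/(4b)$ with $\eta-h<H_\chi$ on $\partial X$. Choose a smooth function $p\ge\eta-h$ which equals $\eta-h$ outside a compact subset of $O$ and exceeds the weighted mean curvature of $\partial L'$ along $\partial L'$. Minimize $\mathrm{Per}(E)-\int_Ep$ among sets with $L'\subset E\subset X$, counting also the perimeter in $\partial X$. The strict inequalities keep $\partial E$ away from $\partial L'$ and $\partial X$.

We take $E$ open and recall the regularity theory of such sets \cite[Part III]{Maggi}. The perimeter in a small ball of radius $s$ centered on $\partial E$ is comparable to $s^{n-1}$. Outside a closed set of $(n-1)$-dimensional measure zero, $\partial E$ is smooth and $H_\chi=p$. A point at which $\partial E$ is touched by a ball is regular. Blow-up sequences, with arbitrary centers, subconverge to perimeter minimizers in $\reals^n$; the perimeter measures converge, and the boundaries converge smoothly near regular points of the limit.

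Let $F\ge0$ be a Lipschitz function vanishing on $L'$. Comparing $E$ with $E\setminus\{F>s\}$ and integrating in $s$, we get $\int_{\partial E}F\le\int_E(|dF|+pF)$. The measurable vector fields $Z$ on $E$ with $|Z|\le1$ form a weak-$*$ compact convex set. By the minimax theorem, a single such $Z$ satisfies
\begin{equation}\label{calib}
\int_{\partial E}F\le\int_E\bigl(dF(Z)+pF\bigr)\qquad\hbox{for all such }F .
\end{equation}
In particular $\dv_\chi Z\le p$ weakly on $E\setminus L'$.

Extend $Z$ by zero and smooth it at a small scale $t$ as follows. Take finitely many vector fields $X_i$, compactly supported in $\inte X$, which span the tangent spaces near $\overline E$. Pull back the form $\iota_Z(e^\chi dV_g)$ by the time $t$ flow of $\sum v_iX_i$, and average against a fixed smooth probability density in $v$ with small support. This defines a vector field $Z_t$, smooth near $\overline E$, with $|Z_t|\le1+O(t)$. The smoothing kernel is $O(t^{-n})$ and is supported within distance $t/2$ of the diagonal. Let $\delta$ be the distance to $\partial E$ in $E$. Since pullback commutes with $d$, we have $\dv_\chi Z_t\le\eta-h+O(t)$ on $\{\delta\ge t\}\cap\operatorname{supp}h$. So for small $t$ the field $V=hZ_t$ satisfies the second required inequality on $\{\delta\ge t\}$.

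\smallskip
{\it Step 2: bad points are sparse.} Call a point with $t\le\delta\le2t$ {\it bad} if $\langle V,\nu\rangle<h-\eta/2$ there, for the initial direction $\nu$ of some shortest geodesic to $\partial E$. We claim that for every $\gamma>0$ there is a $T\ge10$ such that, for all small $t$, a $t$-separated set of bad points has at most $\gamma T^{n-1}$ elements in any ball of radius $Tt$.

Otherwise there are counterexamples with $T_i\to\infty$ and $T_it_i\to0$. Rescale the balls to unit size, so that $t_i$ becomes $s=1/T_i$, and pass to a blow-up limit. Cover its singular points in the closed unit ball by an open set having a neighborhood of arbitrarily small limiting perimeter. By the lower density bound, we can arrange that this open set contains at most $\frac12\gamma s^{1-n}$ of our points. Choose a cutoff $\psi\ge0$ which equals $1$ near the rest of the limiting boundary in the closed unit ball and is supported where the convergence is smooth. There $\nu=-\nabla\delta$ is uniformly smooth in a fixed collar, and $\int_{\delta<3s}\psi=3s\int_{\partial E}\psi+O(s^2)$. Taking $F=\psi\,(3s-\delta)_+$ in (\ref{calib}) gives
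$$\int_{\delta<3s}\psi\,|Z-\nu|^2\le2\int_{\delta<3s}\psi\,(1-\langle Z,\nu\rangle)=O(s^2).$$
At a bad point $|Z_t-\nu|\ge\eta/(2b)$. By the bound on the kernel, the ball of radius $s/2$ about each remaining point therefore contributes at least a fixed multiple of $s^n$ to the left side. These balls are disjoint, so their number is $O(s^{2-n})$. This contradiction proves the claim.

\smallskip
{\it Step 3: bending near the bad points.} Define $\omega_0(s)$ by $s\omega_0'=-(n-1)\kappa(s-1)\omega_0$ and $\omega_0=1$ on $[0,1]$. Put $\omega(s)=\omega_0(s)\kappa(2-2s/T)$. This function is nonincreasing, equals $1$ on $[0,1]$, vanishes for $s\ge T$, and satisfies $(n-1)\omega+s\omega'\ge-cT^{1-n}$ with $c=c(n)$. Choose $\gamma$ with $bc\gamma<\eta/4$, and fix $T$ by Step 2. In what follows $O(\cdot)$ and $o(\cdot)$ refer to $t\to0$.

Let $\{x_i\}$ be a maximal $t$-separated set of bad points, and put
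$$\Psi(x)=2t-b\sum_i\int_{\operatorname{dist}(x,x_i)}^\infty s\,\omega(s/t)\,ds .$$
Then $\Psi=2t-O(t^2)$ and $|d\Psi|=O(t)$. In Euclidean space the Hessian contributed by one $x_i$, at distance $st$ from it, has the eigenvalue $b\omega(s)$ with multiplicity $n-1$, and its least eigenvalue is $b(\omega+s\omega')$. Its trace on any hyperplane is thus at least $b((n-1)\omega+s\omega')$. At most $\gamma T^{n-1}$ terms contribute at any point, and each bad point is within distance $t$ of some $x_i$. Hence for every tangent hyperplane $P$
\begin{equation}\label{bend}
\tr_P\nabla^2\Psi\ge
\begin{cases}-\eta/4-o(1)&\hbox{everywhere},\\ 2b-\eta/4-o(1)&\hbox{at bad points}.\end{cases}
\end{equation}

Let $E'=\{\delta\ge\Psi\}$. This is a compact neighborhood of $L'$, and $t\le\delta=\Psi\le2t$ on $\partial E'$. Write
$$\call_PF=\tr_P\nabla^2F+dF(\nabla\chi+V).$$
Let $x\in\partial E'$, and let $y$ be a nearest point of $\partial E$, reached in the direction $\nu$. The point $y$ is regular. Bend a small piece of $\partial E$ slightly outward, keeping it tangent at $y$, so that $x$ is not focal. The distance $\delta'$ to the bent piece is smooth near $x$, and $\delta'\ge\delta$ with equality at $x$. The form $B=-\nabla^2\delta'(x)$ annihilates $\nu$. It satisfies $B\ge-2/t$ by comparison with the distance to $y$, and $\tr B+\partial_\nu\chi\ge p(x)-o(1)$ by the Riccati equation.

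The function $F=\Psi-\delta'$ vanishes at $x$ and is nonpositive on $E'$ near $x$. Since $\nabla F(x)=\nu+O(t)$, the hyperplane $P=\ker dF(x)$ satisfies $\tr_PB\ge\tr B-O(t^2)(\tr B+2n/t)$. Consequently
$$\call_PF\ge\eta-h+\langle V,\nu\rangle+\tr_P\nabla^2\Psi-o(1)\ge\eta/4-o(1)$$
by (\ref{bend}), whether or not $x$ is bad. The errors are uniform in $x$, and we fix $t$ so small that $\call_PF>0$.

\smallskip
{\it Step 4: smoothing.} Subtract $\operatorname{dist}(\cdot,x)^4$ from $F$. Then $F<0$ on $E'\setminus\{x\}$ near $x$. By compactness of the space of hyperplanes, there are a number $M$ and a small closed ball $U_x$ about $x$, disjoint from $L'$, on which $\call_PF+M\bigl|dF|_P\bigr|^2>0$ for {\it all} $P$. Choose $a>0$ with $F<-a$ on $E'\cap\partial U_x$. Let $\Theta$ be the primitive of $e^{Ms}\kappa(s+a)$ which vanishes for $s\le-a$, so that $\Theta''\ge M\Theta'\ge0$. The function $G_x=\Theta\circ F$ extends by zero to a smooth nonnegative function near $E'$. It is positive at $x$, and $\call_PG_x\ge0$ for all $P$.

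A finite sum $G$ of these functions is positive on $\partial E'$. Take $\Omega=E'\cap\{G\le c'\}$ for a regular value $0<c'<\min_{\partial E'}G$. The inequality $\call_PG\ge0$ for $P=\ker dG$ is the required inequality on $\partial\Omega$. \done

\medskip\noindent
{\bf Proposition 2:} Let $h:X\to[0,\infty]$ be continuous, locally Lipschitz where finite, and such that $H_\chi+h>0$ on $\partial X$. Let $Q:X\to\reals$ be continuous, with $h^2-2|dh|\ge Q$ almost everywhere on $\{h<\infty\}$. Let $L_0\ne\emptyset$ and $L_\infty$ be compact subsets of $\inte X$ near which $h=0$ and $h=\infty$, respectively. For every $\eps>0$ there is a domain $\Omega\subset\inte X\setminus L_\infty$ with $L_0\subset\inte\Omega$ whose double carries a smooth metric $g'$ and a weight $\chi'$ with
$$R_{\chi'}(g')\ge(R_\chi+Q)\circ\pi-\eps .$$
Here $\pi$ folds the double onto $\Omega$, and $g'$ is $(1+\eps)$-bi-Lipschitz to the doubled metric.

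\smallskip\noindent
{\it Proof:} Remove from $X$ a small smooth neighborhood of $L_\infty$, and replace $h$ by $\min(h,M)$. For large $M$ the inequalities in the hypothesis hold on the new manifold and its boundary. After mollification, at an arbitrarily small loss in $Q$, we may assume that $h$ and $Q$ are smooth. Take $\Omega$ and $V$ from Lemma 6 with $\eps/2$, and put $V'=\nabla\chi+V$ and $Q'=R_\chi+Q-\eps/2$. Then $R-2\dv V'-|V'|^2\ge Q'$ on $\Omega$ and $H+\langle V',\nu\rangle\ge0$ on $\partial\Omega$. Applying the divergence theorem to $f^2V'$ and completing a square, we obtain, with unweighted integrals,
\begin{equation}\label{robin}
\int_\Omega\bigl(4|df|^2+(R-Q')f^2\bigr)+2\int_{\partial\Omega}Hf^2\ge0\qquad\hbox{for all }f\in H^1(\Omega).
\end{equation}

We smooth the double in the usual way (cf. \cite{Miao}). Near the boundary write the metric as $ds^2+g_s$, where $s$ is the inward distance. On the double take $g'=ds^2+g_{\theta(s)}$, where $\theta$ is smooth, even and convex, equals $|s|$ for $|s|\ge\sigma$, and has $\theta''=O(1/\sigma)$. On the strip $|s|\le\sigma$ we have $R(g')=2\theta''H+O(1)$, and $\int\theta''=2$. By the trace inequality, as $\sigma\to0$ the quadratic form of $-4\Delta_{g'}+R(g')-Q'\circ\pi$ differs from the sum of two copies of (\ref{robin}) by $o(1)\|f\|_{H^1}^2$. That sum is also bounded below by $\|f\|_{H^1}^2-c\|f\|^2_{L^2}$ for some $c$. Hence the lowest eigenvalue is at least $-o(1)$.

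Replace $Q'\circ\pi$ by a close smooth approximation, and let $f$ be a positive first eigenfunction on each component. For $\chi'=2\log f$ we have $R_{\chi'}=R(g')-4\Delta f/f$, which is at least $Q'\circ\pi-\eps/2$ when $\sigma$ is small. \done

\bigskip\bigskip\noindent
IV. Products with the Plane: A Special Case

\bigskip
The $\ell^1$-seminorm of a real homology class is the infimum of $\sum|c_i|$ over the singular cycles $\sum c_i\sigma_i$ which represent it. It is positive exactly when the class pairs nontrivially with a cohomology class having a bounded representative \cite{GrVolume}. The simplicial volume $\|N\|$ of a closed manifold is the seminorm of its fundamental class. It is positive for negatively curved manifolds \cite{GrVolume} and for locally symmetric manifolds of noncompact type \cite{LS}. We require the following result.

\medskip\noindent
{\bf Theorem (OpenAI \cite{OpenAI}):} For each $n\ge3$ there is a constant $c_n>0$ such that every closed connected oriented Riemannian $n$-manifold $N$ satisfies
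$$\int_N\max(0,-R)^{n/2}\,dV\ge c_n\|N\| .$$

\medskip\noindent
{\bf Corollary:} Let $N$ be a closed $n$-manifold with a weight $\chi$. If $R_\chi\ge-C$ on a compact set $B$, where $C\ge0$, and $R_\chi\ge0$ elsewhere, then $c_n\|N\|\le C^{n/2}\vol(B)$.

\smallskip\noindent
{\it Proof:} Both sides are additive, so let $N$ be connected. Integration by parts and H\"older's inequality give
$$\int(4|df|^2+Rf^2)\ge\int R_\chi f^2\ge-C\vol(B)^{2/n}\|f\|^2_{2n/(n-2)} .$$
Thus the Yamabe constant is at least $-C\vol(B)^{2/n}$. Apply the theorem to a Yamabe metric in the conformal class \cite{LP}. \done

\medskip\noindent
{\bf Theorem 1:} Let $Y$ be a closed connected manifold of dimension $m\ge2$ with $\|Y\|>0$. Then $Y\times\reals^2$ has no complete metric whose scalar curvature is nonnegative outside a compact set. The same holds for every $(m+2)$-manifold with a proper map of nonzero degree to $Y\times\reals^2$.

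\smallskip\noindent
{\it Proof:} Suppose that such a metric exists, and take the map to be smooth. For a large regular radius $r_0$, the inverse image of $Y\times\{|x|\ge r_0\}$ has $R\ge0$. Let $\omega$ be the pullback of the orientation class of $Y$, which is bounded, and let $a_1$ be the pullback of the angular class. Some component $W_0$ of the inverse image satisfies
$$I=\langle\omega\smile a_1,[\partial W_0]\rangle\ne0 .$$
It is noncompact, since its boundary is not null-homologous in it. We apply Lemmas 3, 4 and 5 with $k=1$ and $n=m+2\le m^2$. The number $I$ is unchanged.

\smallskip
{\it Step 1: the cover.} Take $\ell$ so large that $\tau>3$ on $\partial W$. Let $S=\reals/10\integers$, and for $t\in S$ let $|t|\in[0,5]$ be its distance from $0$. Form the cover
$$W_\ell=\{(x,t)\in W\times S:\ \theta_1(x)=\ell t \bmod 1\}$$
of degree $10\ell$, and lift $g_\ell$ and all our functions to it. From now on all norms are taken in $g_\ell$. Put $\rho=r/\ell-e^3$. Since $g_\ell\ge\ell^{-2}g$, we have $|dt|\le1$ and $|d\rho|\le1$. Since $\lambda<1/r$, we have $\tau<-3$ wherever $\rho\ge0$. Let $X_0=\{\rho\le\rho_0\}$ for a regular value $\rho_0>6$.

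\smallskip
{\it Step 2: two potentials.} Let $K\ge36$ be a constant, let $\varrho_1=((\rho-2)^2+|t|^2)^{1/2}$, and define
\begin{align*}
h_0&=K\Lambda\,\kappa(\tau-2)+K\,\kappa(-\tau-2)\,\frac{1-\kappa(3-|t|)\,\kappa(5-\rho)}{\kappa(6-\rho)},\\
h_1&=K\,\frac{\kappa(-\tau-1)\,\kappa(4-|t|)}{\kappa(2\varrho_1-1)} .
\end{align*}
These functions are infinite on $\{\rho\ge6\}$ and on $\{\varrho_1\le1/2\}$, respectively, and are smooth elsewhere. Put $Q_0=h_0^2-2|dh_0|$ and $Q_1=h_1^2-3|dh_1|$. We claim that there are constants $K$ and $C\ge0$, independent of $\ell$, for which
\begin{equation}\label{total}
R_\chi+Q_0+Q_1\ge\begin{cases}1&\hbox{where }|\tau|\ge3,\\ -C&\hbox{where }|\tau|\le3.\end{cases}
\end{equation}

Where $\tau\ge3$ we have $h_1=0$, $h_0=K\Lambda$, $\Lambda\ge1$ and $|dh_0|=(1-\beta)K\Lambda|d\tau|$. By Lemma 5(i) the left side of (\ref{total}) is at least
$$\bigl((1-\beta)^2+\eps_0\bigr)|d\tau|^2-2(1-\beta)K\Lambda|d\tau|+(K^2-c_0)\Lambda^2\ge\Bigl(\frac{\eps_0K^2}{1+\eps_0}-c_0\Bigr)\Lambda^2 .$$
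Where $\tau\le-3$, differentiation gives $|dh_j|\le4K+6h_j^2/K$, and hence
\begin{equation}\label{each}
Q_j\ge h_j^2/2-12K .
\end{equation}
In this region $h_0\ge K$ for $|t|\ge3$, while $h_1\ge K$ for $|t|\le3$. So the left side of (\ref{total}) is at least $K^2/2-24K-c_0$. We fix $K>c_0$ so large that both bounds exceed $1$. Finally, where $|\tau|\le3$ the function $\Lambda$ is bounded, and $|dh_j|$ is at most a fixed multiple of $K(1+|d\tau|)$. The term $\eps_0|d\tau|^2$ in Lemma 5(i) then gives the second line of (\ref{total}).

By (\ref{each}), $Q_j$ tends to infinity with $h_j$. We truncate both $Q_j$ at a large constant, so that they extend continuously to $X_0$ and (\ref{total}) still holds. By Lemma 5(ii) we also have $H_\chi+h_0>0$ on $\partial X_0$.

\smallskip
{\it Step 3: the first double.} Define
$$s=\kappa(1-\tau)\Bigl(1-\tfrac12\,\kappa(1-|t|)\,\kappa(\tfrac52-\rho)\Bigr):X_0\to[0,1].$$
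This function is $0$ on $\partial W_\ell$ and $1$ on the rest of $\partial X_0$. The set $\{0<s<1\}$ lies in
$$L_0=\{0\le\tau\le1\}\cup\{\tau\le1,\ |t|\le1,\ \rho\le5/2\},$$
near which $h_0$ vanishes. Apply Proposition 2 to $h_0$, $Q_0$ and $L_0$, and let $X_1$ be the resulting double. On $\partial\Omega$ the function $s$ takes only the values $0$ and $1$. Hence $(s,t)$ doubles to a map $F_1$ from $X_1$ to the torus $T^2$ which is the double of $[0,1]\times S$.

\smallskip
{\it Step 4: the second double.} Pull back $h_1$ and $Q_1$ to $X_1$. If $\eps$ in Proposition 2 is small, then $h_1^2-2|dh_1|\ge Q_1$ in the new metric. Let $O\subset T^2$ be the open disc obtained by doubling $\{s>1/3,\ |t|<9/2\}$, and let $q\in O$ be one of the two copies of $(s,t)=(3/4,0)$. On the support of $h_1$ we have $s\ge1/2$ and $|t|\le4$, so $h_1$ vanishes near $F_1^{-1}(T^2\setminus O)$. The equations $s=3/4$ and $t=0$ force $\rho=2$, so $h_1$ is infinite near $F_1^{-1}(q)$.

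Apply Proposition 2 with these two sets as $L_0$ and $L_\infty$, and call the double $N$. Compose $F_1$ with the retraction $T^2\setminus\{q\}\to T^2\setminus O$ which pushes $O\setminus\{q\}$ onto $\partial O$. The composite sends the boundary of the new domain into $\partial O$. It therefore doubles to a map $F:N\to\Sigma$, where $\Sigma$ is a closed surface of genus two.

\smallskip
{\it Step 5: the contradiction.} Each of $X_0$, $X_1$ and $N$ maps to $W$, and we pull $\omega$ back to it. If $f:(X,\partial X)\to(P,\partial P)$ is a map to a compact connected manifold with orientation class $o_P$, then by excision the number
$$\langle\omega\smile f^*o_P,[X,\partial X]\rangle$$
is determined by the data over a neighborhood of any one interior point of $P$. For the map $(s,t)$ on $X_0$ this number is $\pm I$, because the cover has degree $10\ell$ and $dt/10=d\theta_1/(10\ell)$. Over a neighborhood of the first copy of $(s,t)=(1/4,5)$, neither doubling changes anything. Thus $\langle\omega\smile F^*o_\Sigma,[N]\rangle=\pm I$. Both $\omega$ and $o_\Sigma$ are bounded, so
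$$\|N\|\ge\frac{|I|}{\|\omega\|_\infty\|o_\Sigma\|_\infty}>0,$$
a bound which is independent of $\ell$.

Let $B\subset N$ be the inverse image of $B_\ell$. By (\ref{total}) and Proposition 2, the weighted scalar curvature of $N$ is nonnegative outside $B$ and at least $-C-1$ on $B$. The volume of $B$ is at most a fixed multiple of $\ell\vol(B_\ell)$, which tends to zero by Lemma 5(iii). For large $\ell$ this contradicts the Corollary. \done

\medskip
By passing to a finite cover, the theorem extends to nonorientable $Y$ and to plane bundles with finite structure group.

\medskip\noindent
{\bf Remark:} For warped products $dr^2+a(r)^2g_Y+b(r)^2d\vartheta^2$ the theorem can be checked by hand. Suppose that $g_Y$ has scalar curvature $-c^2<0$ at some point, and let $H=(\log a^mb)'$. Then $R\ge0$ implies
$$2H'+H^2+m(a'/a)^2+c^2/a^2\le0 .$$
On a half-line this forces $H>0$. Since $m\ge2$, it also gives $2(aH)'\le-(a'^2+c^2)/a$. So both $1/a$ and $|a'|/a$ are integrable at infinity, which is impossible.

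\bigskip\bigskip\noindent
V. The General Case

\bigskip
Additional circle directions can be handled two at a time, each pair being converted into a further surface of genus two.

\medskip\noindent
{\bf Theorem 2:} Let $n=m+k+1$, where $k\ge1$ and $m\ge\sqrt n$. Let $W_0$ be an $n$-dimensional end whose scalar curvature is nonnegative outside a compact set. For all $a_1,\ldots,a_k\in H^1(W_0;\integers)$, the class
$$[\partial W_0]\frown(a_1\smile\cdots\smile a_k)\in H_m(W_0;\reals)$$
has zero $\ell^1$-seminorm. In particular, $Y^m\times T^k\times[0,\infty)$ has no complete metric of nonnegative scalar curvature if $\|Y\|>0$.

\smallskip\noindent
{\it Proof:} Otherwise $I=\langle\omega\smile a_1\smile\cdots\smile a_k,[\partial W_0]\rangle$ is nonzero for some bounded class $\omega$. After removing a compact piece and choosing a component, we may assume that $R\ge0$ everywhere. Apply Lemmas 3, 4 and 5, and form the cover
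$$W_\ell=\{(x,t_1,\ldots,t_k)\in W\times S^k:\ \theta_i(x)=\ell t_i\bmod1\}$$
of degree $(10\ell)^k$, where $S^k$ is now the product of $k$ copies of $S$. If $k$ is even, take the Riemannian product with one more copy of $S$, with coordinate $t_{k+1}$. This preserves (i) and (ii) of Lemma 5 and multiplies volumes by $10$. We now have an odd number of coordinates $t_1,\ldots,t_{2p-1}$, all with $|dt_i|\le1$.

Define $X_0$, $s$, $h_0$ and $h_1$ as before, with $t=t_1$. For $2\le j\le p$ let $\varrho_j$ be the distance of $(t_{2j-2},t_{2j-1})$ from the origin of $S\times S$, and put
$$h_j=K\,\frac{\kappa(2-\varrho_j)}{\kappa(2\varrho_j-1)},\qquad Q_j=h_j^2-3|dh_j| .$$
For these $j$ the estimate (\ref{each}) holds everywhere. The new terms therefore lose at most $12pK$, whereas the lower bounds in Step 2 for $|\tau|\ge3$ grow quadratically in $K$. So (\ref{total}) holds for $R_\chi+Q_0+\cdots+Q_p$, with new constants independent of $\ell$, and we truncate as before.

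Carry out Steps 3 and 4. Then repeat Step 4 for $j=2,\ldots,p$, using the pullbacks of $h_j$, $Q_j$ and the map $(t_{2j-2},t_{2j-1})$, with the disc $O=\{\varrho_j<3\}$ and with $q$ the origin. We choose the errors in Proposition 2 so that the total bi-Lipschitz distortion is less than $3/2$ and the total loss of curvature is less than $1$. The result is a closed manifold $N$ with a map $F:N\to\Sigma^p$.

Computing over the point with $s=1/4$ and all $t_i=5$, we find as in Step 5 that $\langle\omega\smile F^*o_{\Sigma^p},[N]\rangle=\pm I$. Hence $\|N\|$ has a positive lower bound independent of $\ell$. The weighted scalar curvature of $N$ is at least $-C-1$, and it is nonnegative outside a set whose volume is at most a fixed multiple of $\ell^k\vol(B_\ell)$. Lemma 5(iii) and the Corollary again give a contradiction. \done

\medskip
We close with two applications. The first has the topological hypotheses of the codimension two obstruction of Hanke, Pape and Schick \cite{HPS}, but allows the ambient manifold to be open. The example $T^m\times\reals^2$ shows that a nonzero index on $Y$ would not suffice in that case.

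\medskip\noindent
{\bf Theorem 3:} Let $Y$ be a closed connected submanifold of codimension two in a connected manifold $M$, with trivial normal bundle, $\dim Y\ge2$ and $\|Y\|>0$. Suppose that the inclusion is injective on $\pi_1$ and surjective on $\pi_2$. Then $M$ has no complete metric of nonnegative scalar curvature.

\smallskip\noindent
{\it Proof:} After passing to a cover, the inclusion is $2$-connected, so $H^2(M;\integers)$ injects into $H^2(Y;\integers)$. The Thom class of $Y$ restricts to the Euler class of the normal bundle, and hence vanishes in $H^2(M;\integers)$. Let $W_0$ be the complement of an open tubular neighborhood of $Y$. By exactness, some $a\in H^1(W_0;\integers)$ takes the value $1$ on the meridian. The image of $[\partial W_0]\frown a$ in the homology of $M$ is $\pm[Y]$, whose seminorm is $\|Y\|$ by Gromov's mapping theorem \cite{GrVolume}. Thus $W_0$ is noncompact, and Theorem 2 with $k=1$ applies. \done

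\medskip
Block and Weinberger \cite{BW} exclude uniformly positive scalar curvature on irreducible locally symmetric manifolds of rational rank at most two. For the following reducible manifolds of rational rank two, no uniformity is needed.

\medskip\noindent
{\bf Theorem 4:} A product of two noncompact real hyperbolic manifolds of finite volume has no complete metric of nonnegative scalar curvature.

\smallskip\noindent
{\it Proof:} Let the factors be $M_1$ and $M_2$, of dimensions $m\ge k+1\ge2$. The translation subgroup of a cusp group of $M_2$ determines a cover $M_1\times\reals\times T^k$ of the product. Outside a compact set this cover is $Y\times T^k\times[0,\infty)$, where $Y$ is the double of the compact core of $M_1$. The core has positive relative simplicial volume, and its boundary components are $\pi_1$-injective with amenable fundamental groups. So $\|Y\|>0$ by the additivity theorem \cite{GrVolume}, \cite{BBFIPP}. Since $m+k+1\le2m\le m^2$, Theorem 2 applies. \done

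\end{document}
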